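# Zalcman's lemma with a prescribed center: similarity, laminations and conical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the rescaling in Zalcman's lemma can be centered at a given point, for the iterates of a rational map and for a marked orbit in a holomorphic family. This is possible exactly when the measure of maximal entropy, respectively the bifurcation measure, has a tangent measure at that point. A positive upper Lyapunov exponent suffices. We deduce a version of Tan Lei's similarity theorem for transverse Collet–Eckmann orbits in arbitrary families, with no recurrence hypothesis. We also answer questions of Kawahira and Steinmetz on Zalcman functions, and show that the conical sets of Lyubich–Minsky and of Martin–Mayer can differ.

**Résumé.** Nous caractérisons les points où le lemme de Zalcman peut être centré. Nous en déduisons un théorème de ressemblance valable dans toute famille, des réponses à des questions de Kawahira et de Steinmetz, et la distinction de deux notions de point conique.

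## 1. Zalcman's lemma

Failure of normality can always be detected after rescaling.

**Lemma 1.1 (Zalcman [Za]).** *Let $\mathcal F$ be a family of meromorphic functions that is normal in no neighborhood of $z_0$. Then some sequence $F_k(z_k+\rho_kw)$, with $F_k\in\mathcal F$, $z_k\to z_0$ and $\rho_k\to0$, converges on $\mathbb C$ to a non-constant meromorphic function.*

**The problem of the center.** The lemma was applied to dynamics by Schwick [Sch], Steinmetz [Ste], Haïssinsky [Ha] and Martin–Mayer [MM]. Kawahira [Ka] showed that its limit functions govern three subjects: the similarity between parameter space and Julia sets, the laminations of Lyubich–Minsky [LM], and conical points. In each subject the decisive question is whether one can take $z_k=z_0$, and the lemma does not say.

We answer this question in Section 2 and give three applications.

1. **Similarity** (Section 3). Tan Lei's theorem holds along most scales in every holomorphic family, at every parameter where the marked orbit expands exponentially and moves transversally. Nothing is assumed about recurrence or about the critical points.
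2. **Laminations** (Section 4). The set of Zalcman functions at $z$ is the same for all but at most four points $z$ of the Julia set. For a non-exceptional map, every Zalcman function is a Lyubich–Minsky function if and only if no critical point is conical.
3. **Conical points** (Section 5). Every point with positive upper Lyapunov exponent is conical. For a dense set of parameters in the boundary of the Mandelbrot set $M$, the two notions of conical point compared in [Ka] are different.

**Notation.** We write $\mathbb D(x,r)$ for a disk, $\mathbb D(r)=\mathbb D(0,r)$ and $\mathbb D=\mathbb D(1)$. Convergence of functions is locally uniform in the spherical metric, and $\rho_k$ is always a sequence in $\mathbb C^*$ tending to $0$.

A rational map $f$ has degree $d\ge2$, Julia set $J$, and measure of maximal entropy $\mu$. For $y\in\widehat{\mathbb C}$, let $T_y$ be a rotation of the sphere with $T_y(0)=y$. Replacing $w$ by $w+o(1)$ does not change a limit. So we may use $T_{z_k}(\rho_kw)$ in place of $z_k+\rho_kw$, and the point $\infty$ needs no separate treatment.

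## 2. A centered version of the lemma

### 2.1 Normality and mass

Let $(f_t)_{t\in\mathbb D}$ be a holomorphic family of rational maps of degree $d$, and let $a:\mathbb D\to\widehat{\mathbb C}$ be holomorphic. Put $F_n(t)=f_t^n(a(t))$. The *activity locus* $\mathcal A$ is the set where $(F_n)$ is not normal.

We use the following standard facts [De, DF]. The Green current on $\mathbb D\times\widehat{\mathbb C}$ is $\omega+dd^c\mathcal G$, where $\omega$ is the spherical area form and $\mathcal G$ is continuous. Its slices are the measures of maximal entropy. Its pullback by $t\mapsto(t,F_n(t))$ is $d^n\nu$, where the *bifurcation measure* $\nu$ has support $\mathcal A$.

These measures have continuous potentials. Hence they have no atoms, and their pullbacks depend continuously on the map by which one pulls back. If the family is constant and $a$ is a local coordinate, then $\nu=\mu$. So everything below also applies to the iterates of a single map.

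Fix $t_0$ and write $f=f_{t_0}$.

**Lemma 2.1.** *Let $A_k$ be holomorphic maps converging to the constant $t_0$ on a domain $\Omega$, and let $n_k\to\infty$. Put $\Phi_k=F_{n_k}\circ A_k$ and $\nu_k=d^{n_k}A_k^*\nu$.*

1. *If $\Phi_k\to\Phi$, then $\nu_k\to\Phi^*\mu$. Along a subsequence, $F_{n_k-m}\circ A_k$ converges for every $m$ to a function $\Psi_m$ with $f^m\circ\Psi_m=\Phi$. If $\Omega=\mathbb C$, then $\Phi$ is constant or transcendental.*
2. *The sequence $(\Phi_k)$ is normal if and only if $(\nu_k)$ is locally bounded.*
3. *If $(\Phi_k)$ is normal in a punctured neighborhood of a point, it is normal at that point.*
4. *If $(\Phi_k)$ converges on $\mathbb C$ and $n_k-j_k\to\infty$, then $\operatorname{diam}F_{j_k}(A_k(K))\to0$ for each compact set $K$.*

*Proof.* We have
$$\nu_k=\Phi_k^*\omega+dd^c\mathcal G(A_k,\Phi_k).\tag{2.1}$$

(1) The convergence of $\nu_k$ follows from (2.1). Locally the $\Phi_k$ omit a fixed disk. So the maps $F_{n_k-m}\circ A_k$ do too, and they form a normal family. If $\Phi$ were rational and non-constant, its degree would be divisible by every $d^m$.

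(2) One direction follows from (1). If $(\nu_k)$ is locally bounded, testing (2.1) against a cutoff function bounds the spherical areas of the $\Phi_k$ locally. A limit given by Lemma 1.1 would then have finite area, and so would be rational. This contradicts (1).

(3) Suppose that $(\nu_k)$ is locally bounded on $\mathbb D(p,2\epsilon)\setminus\{p\}$, while $\nu_k(\mathbb D(p,\epsilon))\to\infty$ along a subsequence. Lower $n_k$ until this mass lies in $[1,d)$. The new times still tend to infinity, since $A_k^*\nu\to0$. The new measures accumulate on a non-zero multiple of the Dirac mass at $p$. By (2) and (1) this limit has the form $\Phi^*\mu$, which is impossible.

(4) This is clear when $j_k$ is bounded. If $j_k\to\infty$, the maps form a normal family by (2), and each limit $\Psi$ satisfies $\Psi^*\mu=0$. A non-constant $\Psi$ would omit $J$, contrary to Picard's theorem. ∎

### 2.2 Centered limits

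A *centered limit* at $t_0\in\mathcal A$ is a non-constant limit on $\mathbb C$ of a sequence $F_{n_k}(t_0+\rho_kw)$. A *tangent measure* (Preiss [Pre]) is a non-zero, locally finite weak limit on $\mathbb C$ of measures $c_kA_k^*\nu$, where $c_k>0$ and $A_k(w)=t_0+\rho_kw$.

Let $\delta^-\le\delta^+$ be the lower and upper limits of $\log\nu(\mathbb D(t_0,r))/\log r$ as $r\to0$. Let $\chi^-\le\chi^+$ be the lower and upper limits of $\frac1n\log\|F_n'(t_0)\|$, with the spherical norm.

**Theorem 2.2 (Centered Zalcman lemma).** *Let $t_0\in\mathcal A$.*

1. *The tangent measures at $t_0$ are exactly the positive multiples of the measures $\Phi^*\mu$, where $\Phi$ is a centered limit at $t_0$.*
2. *Suppose $\delta^-<\infty$ and let $\epsilon>0$. There are a set $I\subset\mathbb N$ of upper density at least $1-\epsilon$ and integers $n_j$ with the following property. Every infinite subset of $I$ contains a sequence along which $F_{n_j}(t_0+2^{-j}w)$ converges to a centered limit. If $\delta^+<\infty$, the same holds with lower density.*
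3. *If $\chi^+>0$, then $\delta^-\le(\log d)/\chi^+$. If $\chi^->0$, then $\delta^+\le(\log d)/\chi^-$.*

*Proof.* (1) A centered limit gives a tangent measure by Lemma 2.1(1) and Picard's theorem. Conversely, if $c_kA_k^*\nu$ converges to a tangent measure, then $c_k\to\infty$. Choose $n_k$ with $c_k\le d^{n_k}<dc_k$, and apply parts (2) and (1) of Lemma 2.1.

(2) We select scales as one selects Pólya peaks or Pliss times. The function $u(j)=-\log_2\nu(\mathbb D(t_0,2^{-j}))$ is defined and non-decreasing for $j\ge j_0$. Given $A>0$, let $I$ be the set of $j$ such that
$$u(j)-u(i)\le A(j-i)\qquad\text{for all } j_0\le i\le j.$$
Working downward from $N$, cover $[j_0,N]\setminus I$ by disjoint intervals $(i,j]$ with $u(j)-u(i)>A(j-i)$. This shows that at most $(u(N)-u(j_0))/A$ integers of $[j_0,N]$ lie outside $I$. For large $A$ we obtain the density statements.

For $j\in I$, choose $n_j$ with $d^{n_j}2^{-u(j)}\in[1,d)$. The rescaled measure gives mass at least $1$ to $\mathbb D$, and at most $2^{Al}d$ to $\mathbb D(2^l)$ for $0\le l\le j-j_0$. Now apply Lemma 2.1.

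(3) Let $0<\chi<\chi^+$. Along a sequence of integers $n$, the derivative of $F_n(t_0+e^{-\chi n}w)$ at $0$ tends to infinity. By Lemma 2.1(2), $\nu(\mathbb D(t_0,e^{-\chi n}))\ge d^{-n}$ for all large $n$ in this sequence. If $\chi<\chi^-$, this holds for all large $n$. ∎

### 2.3 Factorization of limits

The next lemma transfers a limit to the intermediate points of an orbit.

**Lemma 2.3.** *Let $\xi_k(w)=f^{N_k}\circ T_{y_k}(r_kw)$, with $N_k\to\infty$ and $r_k\to0$. Let $u_k$ be meromorphic functions such that $\xi_k\circ u_k$ converges on $\mathbb C$ to a non-constant function $\psi$.*

1. *If the $u_k$ are uniformly bounded on $\mathbb D$ and $\inf_k\operatorname{diam}u_k(\mathbb D)>0$, then a subsequence of $(\xi_k)$ converges on $\mathbb C$ to a non-constant function.*
2. *If $(\xi_k)$ converges on $\mathbb C$ to a non-constant function $\xi$ and $u_k(0)=0$, then on each compact set the $u_k$ are uniformly bounded for large $k$.*

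*Proof.* (1) After extraction, $(y_k)$ converges, and $u_k\circ B_k$ converges on $\mathbb C$ to a non-constant function $u$. Here $B_k$ is the identity if $(u_k)$ is normal, and is the affine map given by Lemma 1.1 otherwise.

Each compact set $K\subset u(\mathbb C)\cap\mathbb C$ lies in $u_k(\mathbb D(R))$ for some $R$ and all large $k$. Therefore
$$\xi_k^*\mu(K)\le(\xi_k\circ u_k)^*\mu(\mathbb D(R)),$$
and the right side is bounded. The function $u$ omits at most two points. By parts (2) and (3) of Lemma 2.1, $(\xi_k)$ is normal on $\mathbb C$. A constant limit would make $\psi$ constant on $\mathbb D$.

(2) Near any point, the maps $\xi_k\circ u_k$ omit a fixed disk meeting $\xi(\mathbb C)$. So the $u_k$ omit a fixed disk there, and $(u_k)$ is normal. A limit $u$ satisfies $u(0)=0$, and $\psi=\xi\circ u$ away from the poles of $u$. Since $\xi$ is transcendental, a pole of $u$ would be an essential singularity of $\psi$. Hence every limit is entire. ∎

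## 3. Similarity between bifurcation loci and Julia sets

Tan Lei [TL] proved that $M$ and the Julia set are asymptotically similar at Misiurewicz parameters. Rivera-Letelier [RL1] extended this to semi-hyperbolic parameters, and Graczyk–Świątek [GS] to almost every parameter for harmonic measure.

For general families, Ji–Xie [JX] obtain rescaling limits on a disk, along a set of times of large density. Besides expansion along the marked orbit, they assume that $f$ satisfies a Collet–Eckmann type condition and that the orbit approaches the critical set at most polynomially fast. We remove these two assumptions, and obtain limits on all of $\mathbb C$. Like [JX], and unlike [TL] and [RL1], we do not control every scale.

### 3.1 The similarity

Put $z_0=a(t_0)$, assumed finite, and let $\lambda_n=\|(f^n)'(z_0)\|$. Suppose that $\sum1/\lambda_n<\infty$. By the chain rule, the ratios $\tau_n=F_n'(t_0)/(f^n)'(z_0)$ satisfy $\tau_n-\tau_{n-1}=O(1/\lambda_n)$. So they have a limit $\tau$. *Transversality* means $\tau\ne0$.

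**Lemma 3.1.** *Suppose that $\sum1/\lambda_n<\infty$, and that $f^{n_k}(z_0+\rho_kw)$ converges on $\mathbb C$ to a non-constant function $\phi$. Then $F_{n_k}(t_0+\rho_kw)\to\phi(\tau w)$ on $\mathbb C$.*

For semi-hyperbolic quadratic polynomials this is the key lemma of [Ka]. We prove it in §3.2.

For closed sets, $K_k\to K$ means that for every $r>0$ the sets $(K_k\cap\mathbb D(r))\cup\partial\mathbb D(r)$ converge in the Hausdorff metric to the corresponding set for $K$.

**Theorem 3.2 (Similarity in an arbitrary family).** *Suppose that $\liminf\frac1n\log\lambda_n>0$ and $\tau\neq0$. For each $\epsilon>0$ there are a set $I\subset\mathbb N$ of lower density at least $1-\epsilon$ and integers $n_j$ with the following property. Every infinite subset of $I$ contains a sequence along which*
$$f^{n_j}(z_0+2^{-j}w)\qquad\text{and}\qquad F_{n_j}(t_0+2^{-j}w/\tau)$$
*converge on $\mathbb C$ to the same non-constant function $\phi$. Along this sequence:*

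- (a) *the corresponding magnifications of $d^{n_j}\mu$ and $d^{n_j}\nu$ both converge to $\phi^*\mu$;*
- (b) *$2^j(J-z_0)\to\phi^{-1}(J)$;*
- (c) *if $f$ has no parabolic cycle and no rotation domain, then $2^j\tau(\mathcal A-t_0)\to\phi^{-1}(J)$.*

*Proof.* Apply Theorem 2.2 to the single map $f$ at $z_0$, and then apply Lemma 3.1. This gives the common limit $\phi$, and (a) is Lemma 2.1(1). Statement (b) follows from the complete invariance of $J$ and Hurwitz's theorem.

By (a), the magnifications of $\mathcal A$ approach every point of $\operatorname{supp}\phi^*\mu=\phi^{-1}(J)$. If $\phi(w_0)\notin J$, then under the hypothesis of (c) the point $\phi(w_0)$ lies in an attracting basin. A neighborhood of it stays in an attracting basin of $f_t$ for $t$ near $t_0$. So a neighborhood of $w_0$ eventually misses the magnifications of $\mathcal A$. ∎

**Remarks.** In the quadratic family, summability implies $\tau\neq0$ by Levin [Le2], so the theorem covers every Collet–Eckmann parameter. By Bianchi–He [BH, Theorem 1.2], its hypotheses hold $\nu$-almost everywhere in any family, after replacing $a$ by an iterate.

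The proofs of the statements about $\nu$ and $\mathcal A$ apply to any centered limit. By Theorem 2.2, such limits exist under the single assumption $\delta^-<\infty$.

### 3.2 Proof of Lemma 3.1

We may assume $t_0=z_0=0$. Write $T_j$ for $T_{f^j(0)}$, with $T_0=\mathrm{id}$, and put
$$p_j(t,\cdot)=T_{j+1}^{-1}\circ f_t\circ T_j,\qquad P_{i,j}=T_j^{-1}\circ f^{j-i}\circ T_i .$$
There are $\delta,K>0$ such that $|p_j(t,z)-p_j(0,z)|\le K|t|$ for all $j$ and all $|t|,|z|\le\delta$.

Let $s_j=\max_{|w|\le1}|P_{0,j}(\rho_kw)|$; this depends on $k$. Then $s_0=|\rho_k|$, and Cauchy's inequality gives $s_j\ge|\rho_k|\lambda_j$.

**Uniform bounds.** *For every $R$ there are $C\ge1$ and $m$ such that, for large $k$ and all $0\le i\le j\le n_k-m$,*
$$Rs_j<\delta\qquad\text{and}\qquad|P_{i,j}|\le Cs_j\ \text{ on }\mathbb D(Rs_i).\tag{3.1}$$

It suffices to prove this along a subsequence of any given sequences $i=i_k\le j=j_k$ with $n_k-j_k\to\infty$. By Lemma 2.1(4), $s_i$ and $s_j$ tend to $0$. Apply Lemma 2.3(1) with $u_k(w)=P_{0,j}(\rho_kw)/s_j$. After extraction, $f^{n_k-j}\circ T_j(s_jw)$ has a non-constant limit on $\mathbb C$. The same holds with $i$ in place of $j$. Lemma 2.3(2), applied to $u_k(w)=P_{i,j}(s_iw)/s_j$, now gives (3.1).

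**Comparison of the orbits.** Fix $r>0$, and let $t=\rho_kw$ with $|w|\le r$. Use (3.1) first with $R=1+r\sup_n|\tau_n|$, and call the resulting constant $R_1$. Use it again with $R=R_1+3$, call the constant $C$, and keep the larger value of $m$. Then
$$|P_{i,j}'|\le Cs_j/s_i\qquad\text{for }|z|\le(R_1+2)s_i.$$

Fix $l$ so large that $\eta_l:=CKr\sum_{i>l}1/\lambda_i\le1$. Put $y_j=T_j^{-1}(F_j(t))$ and $y_j^*=P_{l,j}(y_l)$. As $k\to\infty$,
$$y_j^*=P_{0,j}\big(\rho_k(\tau_lw+o(1))\big),$$
where the error term does not depend on $j$. So $|y_j^*|\le R_1s_j$.

We claim that $|y_j-y_j^*|\le\eta_ls_j$ for $l\le j\le n_k-m$. Assume this for all indices less than $j$. For $l<i\le j$, the error $e_i=y_i-p_{i-1}(0,y_{i-1})$ then satisfies
$$|e_i|\le Kr|\rho_k|\le Krs_i/\lambda_i\le s_i.$$
We have the telescoping sum
$$y_j-y_j^*=\sum_{i=l+1}^{j}\big(P_{i,j}(y_i)-P_{i,j}(y_i-e_i)\big).$$
For $i<j$, both arguments have modulus at most $(R_1+2)s_i$. For $i=j$, the map is the identity. So the $i$-th term has modulus at most $CKrs_j/\lambda_i$, and the claim follows.

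Take $j=n_k-m$ and iterate $m$ more times. The spherical distance between $F_{n_k}(\rho_kw)$ and $\phi(\tau_lw)$ is then at most $C'\eta_l+o(1)$, with $C'$ independent of $l$. Let $k\to\infty$ and then $l\to\infty$. ∎

## 4. The laminations of Lyubich–Minsky and Zalcman

### 4.1 Leaves and Zalcman functions

A backward orbit $(z_m)_{m\ge0}$, with $f(z_{m+1})=z_m$, is *regular* if only finitely many pullbacks of some disk about $z_0$ along it contain a critical point. The path components of the set of regular backward orbits are Riemann surfaces, called *leaves* [LM].

Let $\mathcal U$ be the space of non-constant meromorphic functions on $\mathbb C$. A *tower* is a sequence $\psi_m\in\mathcal U$ with $f\circ\psi_{m+1}=\psi_m$. We use two facts from [LM]; see also [KLR].

- **(L1)** For any tower, $w\mapsto(\psi_m(w))_m$ maps $\mathbb C$ holomorphically into a leaf isomorphic to $\mathbb C$.
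- **(L2)** If this map is injective, then for each $R$ the function $\psi_m$ is univalent on $\mathbb D(R)$ for all large $m$.

The second fact follows by compactness, since near each point the projection to $z_m$ is a chart of the leaf for large $m$.

Let $\mathcal{LM}$ be the set of first terms $\psi_0$ of the towers in (L2). It contains the Poincaré functions of repelling cycles.

For $z\in J$, let $\mathcal Z(z)\subset\mathcal U$ be the set of limits of $f^{n_k}(z_k+\rho_kw)$ with $z_k\to z$. Let $\mathcal C(z)$ be its subset of centered limits, and put $\mathcal Z=\bigcup_z\mathcal Z(z)$. The point $z$ is *LM-conical* if $\mathcal C(z)\ne\emptyset$. By [Ka], this is equivalent to the definition given there in terms of laminations.

Call $X\subset\mathcal U$ *invariant* if $f\circ X\subset X$ and $X\circ\mathrm{Aff}=X$. The sets $\mathcal Z(z)$ and $\mathcal Z$ are invariant, and they are closed by a diagonal argument. The set $\mathcal{LM}$ is invariant and contained in $\mathcal Z$ [Ka].

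The Lyubich–Minsky and Zalcman laminations are the closures of the sets of towers in $\mathcal{LM}$ and in $\mathcal Z$, modulo linear changes of variable. They coincide exactly when $\mathcal Z=\overline{\mathcal{LM}}$.

### 4.2 A question of Steinmetz

Steinmetz [Ste] asked which points $z$ satisfy $\mathcal Z(z)=\mathcal Z$. Let $\mathcal Z_0$ be the intersection of all non-empty closed invariant subsets of $\mathcal U$. The next theorem is a counterpart of the minimality theorems in [LM] and [KLR].

**Theorem 4.1.** *For every $z\in J$ we have $\mathcal Z(z)=\mathcal Z_0\cup(\mathcal C(z)\circ\mathrm{Aff})$. The set $E=\{z\in J:\mathcal Z(z)\ne\mathcal Z_0\}$ has at most four points, and each is an iterated image of a critical point. Thus $\{z:\mathcal Z(z)=\mathcal Z\}$ equals $J$ if $E=\emptyset$, and is contained in $E$ otherwise.*

*Proof.* Clearly $\mathcal Z_0\subset\mathcal Z(z)$. Let $X$ be non-empty, closed and invariant, and let $\psi=\lim f^{n_k}(z_k+\rho_kw)\in\mathcal Z(z)$. Some $\varphi\in X$ takes the value $z$, say at $b$.

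Suppose that $b$ is not a critical point of $\varphi$, or that $|z_k-z|/|\rho_k|\to\infty$. Then $\varphi$ has an inverse branch on $\mathbb D(z_k,R_k|\rho_k|)$, with $R_k\to\infty$. By Koebe's theorem there are affine maps $B_k$ with
$$\varphi\circ B_k(w)=z_k+\rho_k(w+o(1)).$$
Hence $\psi=\lim f^{n_k}\circ\varphi\circ B_k$ belongs to $X$. If instead $(z_k-z)/\rho_k$ has a bounded subsequence, then a translate of $\psi$ is a centered limit. This proves the formula.

Suppose that $z$ is not an iterated image of a critical point. Its iterated preimages are dense in $J$, so every $X$ contains a function with a simple $z$-point. By the argument above, $\mathcal Z(z)=\mathcal Z_0$. In particular $\mathcal Z_0\neq\emptyset$.

Finally, fix $\varphi\in\mathcal Z_0$. Taking $X=\mathcal Z_0$ shows that every point of $E$ is a totally ramified value of $\varphi$. By Nevanlinna's theorem there are at most four such values. ∎

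### 4.3 Coincidence

Kawahira suggested that $\mathcal Z$ and $\mathcal{LM}$ might always have the same closure. He also asked for a necessary and sufficient condition for $\mathcal Z=\mathcal{LM}$.

**Theorem 4.2.** *If no critical point in $J$ is mapped to a critical point by an iterate $f^n$, $n\ge1$, then $\mathcal Z=\overline{\mathcal{LM}}$. For $f(z)=1-2/z^2$ this equality fails.*

*Proof.* Since $\mathcal Z_0\subset\overline{\mathcal{LM}}$, it suffices to consider $\psi\in\mathcal C(z)\setminus\mathcal Z_0$ with $z\in E$. The forward orbit of $z$ contains no critical point, so $\psi\in\mathcal C(f^n(z))$ for all $n$. The orbit therefore stays in $E$, and we may take $z$ periodic.

By Lemma 2.1(1) and (L1), the periodic backward orbit of $z$ is regular. So $z$ is repelling [LM]. Let $\varphi$ be its Poincaré function and $\lambda$ its multiplier. Then $\psi=\lim f^i\circ\varphi(\lambda^{l_k}\rho_kw)$ for some $i$ and some integers $l_k$. Since the limit exists and is not constant, $\lambda^{l_k}\rho_k$ stays in a compact subset of $\mathbb C^*$. Thus $\psi\in\mathcal{LM}$.

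For $1-2/z^2$, the critical points are $0$ and $\infty$, and $0\mapsto\infty\mapsto1\mapsto-1\mapsto-1$. Every non-constant backward orbit of $-1$ passes exactly once through each critical point. So a function in $\mathcal{LM}$ has at most one simple $(-1)$-point, and all its other $(-1)$-points have multiplicity $4$.

Let $\varphi$ be the Poincaré function at $-1$. Then $\varphi(w^2)$ belongs to $\mathcal C(\infty)$ and has a double $(-1)$-point. By Hurwitz's theorem it is not in $\overline{\mathcal{LM}}$. ∎

Call $f$ *exceptional* if it is a Lattès map, or is conjugate to $z^{\pm d}$ or to plus or minus a Chebyshev polynomial.

**Theorem 4.3.** *If no critical point is LM-conical, then $\mathcal Z=\mathcal{LM}$. The converse holds for every non-exceptional $f$.*

The converse rests on the following lemma.

**Lemma 4.4.** *If $f$ is not exceptional, a tower is determined by its first term.*

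*Proof.* We use Levin's theorem [Le1, Theorem 1] in the following form. Let $B$ be a disk centered on $J$. Consider a normal family of holomorphic maps $\sigma$ on $B$, without constant limits, such that $\sigma^{-1}(J)=J\cap B$ and $\sigma^*\mu=\mu$. If $f$ is not exceptional, this family is finite.

Suppose that two distinct towers $(\alpha_m)$ and $(\beta_m)$ have the same first term. After a shift, $\alpha_0=\beta_0$ and $\alpha_1\ne\beta_1$. Then $\alpha_m^*\mu=d^{-m}\alpha_0^*\mu=\beta_m^*\mu$.

Precompose the $\alpha_m$ with affine maps so that their derivatives at $0$ tend to infinity. Lemma 1.1 then gives affine maps $B_m$ with $\alpha_m\circ B_m\to\alpha\in\mathcal U$ along a subsequence. Choose a disk $D$ with $0<\alpha^*\mu(D)\le\alpha^*\mu(\overline D)<1/2$.

For large $m$, the map $\beta_m\circ B_m$ omits on $D$ a set of $\mu$-measure at least $1/2$. Such a set contains three points whose mutual distances are bounded below. By Montel's theorem, a subsequence converges on $D$ to some $\beta$. We have $\beta^*\mu=\alpha^*\mu$ on $D$, so $\beta$ is not constant.

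Localize at a point of $D\cap\alpha^{-1}(J)$ that is critical for neither $\alpha$ nor $\beta$. The maps $\sigma_m=(\beta_m\circ B_m)\circ(\alpha_m\circ B_m)^{-1}$ are then defined on a fixed disk centered on $J$, and they converge to a univalent map. They satisfy
$$f^m\circ\sigma_m=f^m,\qquad f^{m-1}\circ\sigma_m\ne f^{m-1}.$$
So they preserve $J$ and $\mu$, and they are pairwise distinct. This contradicts Levin's theorem. ∎

**Proof of Theorem 4.3.** Let $\psi=\lim f^{n_k}\circ A_k$ belong to $\mathcal Z\setminus\mathcal{LM}$, with $A_k$ affine. Let $(\psi_m)$ be the tower given by Lemma 2.1(1). The map in (L1) is not injective. After rescaling, it identifies two points of $\mathbb D$.

Let $j_k$ be the largest $j$ for which $f^j\circ A_k$ is injective on $\mathbb D$, and put $g_k=f^{j_k}\circ A_k$. By Hurwitz's theorem, $n_k-j_k\to\infty$. By Lemma 2.1(4), $\operatorname{diam}g_k(\mathbb D)\to0$.

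Since $f$ is not injective on $g_k(\mathbb D)$, these sets converge to a critical point $c$ after extraction. Let $r_k$ be the diameter of $T_c^{-1}g_k(\mathbb D)$. This set contains two points whose ratio is close to a non-trivial root of unity of order dividing $\deg(f,c)$. So it lies within distance $O(r_k)$ of $0$. Lemma 2.3(1), with $u_k=(T_c^{-1}\circ g_k)/r_k$, shows that $c$ is LM-conical.

Conversely, let $c$ be a critical point and $\psi\in\mathcal C(c)$. The tower given by Lemma 2.1(1) has a critical point at $0$ on every level. If $f$ is not exceptional, this is the only tower starting with $\psi$. By (L2), $\psi\notin\mathcal{LM}$. ∎

**Remark.** The polynomial $z^2+i$ satisfies condition $(\ast)$ of [Ka], and its critical point $0$ is LM-conical. So the equality $\mathcal Z=\mathcal{LM}$ stated there under $(\ast)$ must be replaced by $\mathcal Z=\overline{\mathcal{LM}}$. The conclusion about laminations stands, because $(\ast)$ implies $E=\emptyset$.

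## 5. Conical points

### 5.1 The two conical sets

A point $z\in J$ is *MM-conical* if some sequence $f^{n_k}(z+\rho_kw)$ has a non-constant limit on $\mathbb D$. Equivalently, for infinitely many $n$, a disk of fixed radius about $f^n(z)$ pulls back to $z$ with bounded degree [Ha, MM].

Write $\Lambda_{LM}$ and $\Lambda_{MM}$ for the two conical sets. The inclusion $\Lambda_{LM}\subset\Lambda_{MM}$ goes back to [LM]; see [Pr] for other definitions. To our knowledge, no example of strict inclusion was known.

**Theorem 5.1.** *Let $z\in J$.*

1. *$z\in\Lambda_{LM}$ if and only if $\mu$ has a tangent measure at $z$. This holds whenever $\limsup\frac1n\log\|(f^n)'(z)\|>0$.*
2. *$z\in\Lambda_{MM}$ if and only if $\liminf_{r\to0}\mu(\mathbb D(z,2r))/\mu(\mathbb D(z,r))<\infty$.*

*Proof.* Part (1) is Theorem 2.2 for a single map.

For (2), a non-constant limit $\psi$ on $\mathbb D$ has $\psi(0)\in J$. So $\psi^*\mu$ is positive on $\mathbb D(1/4)$ and finite on $\overline{\mathbb D(1/2)}$. This bounds the ratio at $r=|\rho_k|/4$.

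Conversely, suppose that the ratio is bounded along $r_k\to0$. Take $\rho_k=2r_k$, and choose $n_k$ with $d^{n_k}\mu(\mathbb D(z,2r_k))\in[1,d)$. Lemma 2.1 gives a limit $\psi$ on $\mathbb D$ with $\psi^*\mu\ne0$. ∎

Rivera-Letelier [RL2] characterized semi-hyperbolic and topological Collet–Eckmann maps by uniform estimates on $\mu$; Theorem 5.1 is a pointwise analogue. For conical points defined by univalent pullbacks, the statement on exponents is known outside a set of dimension zero [GPR].

From now on $f_t(z)=z^2+t$, and $P$ denotes the closure of the orbit of the critical value.

**Theorem 5.2.** *For a dense set of $c\in\partial M$, the polynomial $f_c$ has the following properties.*

1. *No backward orbit contained in $P$ is regular.*
2. *Some leaf meeting the Julia set is not isomorphic to $\mathbb C$.*
3. *$\Lambda_{LM}\neq\Lambda_{MM}$. More precisely, some $z\in J\setminus\Lambda_{LM}$ has arbitrarily small neighborhoods that iterates of $f_c$ map univalently onto a fixed disk.*

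Kahn–Lyubich–Rempe [KLR] constructed the first leaves as in (2), by tuning a polynomial whose postcritical set contains its Julia set. We borrow their idea, which they trace to Hubbard, of obstructing a leaf by returns of the critical orbit. The difficulty is to achieve (1) at the same time.

**Proposition 5.3.** *For a dense set of $c\in\partial M$, property (1) holds together with the following. There are a disk $D$ centered at $0$ and inverse branches $g_m$ of $f_c^m$ on $D$, with $f_c\circ g_{m+1}=g_m$. There are also a constant $C$ and an infinite set $\mathcal M\subset\mathbb N$ such that*
$$|g_m(0)|\le C|g_m'(0)|\quad(m\in\mathcal M),\qquad g_m\to0\text{ uniformly on $D$ along }\mathcal M .$$

**Proof of Theorem 5.2, assuming the proposition.** Put $f=f_c$ and $x_m=g_m(0)$. The fixed points of $g_m$, for large $m\in\mathcal M$, are repelling periodic points tending to $0$. So $0\in J$. By the Shrinking Lemma [LM], $g_m'\to0$ locally uniformly on $D$.

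*The leaf through $(x_m)$ is not isomorphic to $\mathbb C$.* Otherwise there is a tower as in (L2) with $\psi_m(0)=x_m$. Its functions are entire, and $\psi_m'(0)=g_m'(0)\psi_0'(0)$ with $\psi_0'(0)\neq0$. Take $R>4C/|\psi_0'(0)|$. For large $m\in\mathcal M$, Koebe's theorem gives $0\in\psi_m(\mathbb D(R))$. Then $\psi_{m-1}$ is not univalent on $\mathbb D(R)$, contrary to (L2).

*The distance from $x_m$ to $P$ tends to $0$.* Suppose that $\mathbb D(x_m,\epsilon)$ misses $P$, and take $m'>m$ in $\mathcal M$. Near $0$ we have $g_{m'}=h\circ g_m$, where $h$ is univalent on $\mathbb D(x_m,\epsilon)$ and omits $0$. Hence
$$\tfrac14\epsilon|h'(x_m)|\le|x_{m'}|\le C|h'(x_m)|\,|g_m'(0)|,$$
and so $\epsilon\le4C|g_m'(0)|$.

*The point $z$.* Choose $m_1<m_2<\cdots$ in $\mathcal M$ with $g_{m_j}(D)\subset\frac12D$, and put $n_j=m_1+\dots+m_j$. The nested sets $g_{m_1}\circ\dots\circ g_{m_j}(D)$ shrink to a point $z\in J$. The iterate $f^{n_j}$ maps the $j$-th set univalently onto $D$, and $f^{n_j}(z)\to0$. So $z\in\Lambda_{MM}$. Moreover,
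$$f^{n_j-i}(z)=g_i(f^{n_j}(z))\qquad(0\le i\le m_j).$$

Suppose that $z$ has a centered limit, with times $N_k$. By (L1), after extraction the points $y_i=\lim_kf^{N_k-i}(z)$ form a regular backward orbit on a leaf isomorphic to $\mathbb C$.

If the distance from $N_k$ to the set $\{n_j\}$ is bounded along a subsequence, a bounded shift of the times gives $N_k\in\{n_j\}$. Then $y_i=x_i$ for all $i$, which we have excluded. Otherwise every $y_i$ is an accumulation point of $(x_m)$, and so lies in $P$. This contradicts (1). ∎

### 5.2 Compositions of quadratic polynomials

Let $S\subset\mathbb C$ be a finite set with at least two points, and let $x\notin S$. Put
$$R(S,x)=\sup\{|\theta'(0)|:\ \theta:\mathbb D\to\mathbb C\setminus S\text{ holomorphic},\ \theta(0)=x\}.$$
This quantity is at least $\operatorname{dist}(x,S)$, and it scales like a length under affine maps. By the theorems of Montel and Hurwitz, it is finite and upper semicontinuous in $(S,x)$.

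**Lemma 5.4.** *Suppose that $|S|\ge3$, and let $y_1\in S$. There are polynomials $H_0=\mathrm{id}$, $H_k(w)=H_{k-1}(w^2+y_k)$, where $y_k\in H_{k-1}^{-1}(S)$ is not a critical point of $H_{k-1}$, and points $x_0=x$, $x_k^2+y_k=x_{k-1}$, such that*
$$\limsup_{k\to\infty}|H_k'(x_k)|\,R(\operatorname{Crit}H_k,x_k)\le R(S,x).$$

*Proof.* Consider the orbifold $\mathbb C$ with cone points of order $2$ at $S$. It is hyperbolic and has finite area. Let $\pi:\mathbb D\to\mathbb C$ be its universal covering, with $\pi(0)=x$ and deck group $\Gamma$. Enumerate $\Sigma=\pi^{-1}(S)$, starting with a point over $y_1$.

We construct $H_k$ and $\pi_k$ with $\pi=H_k\circ\pi_k$, such that $\pi_k$ is the universal covering of $\mathbb C$ with cone points of order $2$ at
$$U_k=H_k^{-1}(S)\setminus\operatorname{Crit}H_k.$$
Given $\pi_{k-1}$, take the first $\zeta\in\Sigma$ with $\pi_{k-1}(\zeta)\in U_{k-1}$, and put $y_k=\pi_{k-1}(\zeta)$. The map $w^2+y_k$ is an orbifold covering $(\mathbb C,U_k)\to(\mathbb C,U_{k-1})$, and $|U_k|=2|U_{k-1}|-2\ge4$. Let $\pi_k$ be a lift of $\pi_{k-1}$, and put $x_k=\pi_k(0)$. For each $\zeta\in\Sigma$ and all large $k$, we then have $\pi_k(\zeta)\in\operatorname{Crit}H_k$ and $\pi_k'(\zeta)\ne0$.

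*The maps $\pi_k$ are eventually injective on each compact set.* Let $Y$ be a star-shaped tree with center $x$ and endpoints $S$. Then $\pi^{-1}(Y)$ is connected, and $H_k^{-1}(Y)$ is a tree. Given $\gamma\in\Gamma\setminus\{\mathrm{id}\}$, join $0$ to $\gamma(0)$ by an arc in $\pi^{-1}(Y)$. For large $k$, the map $\pi_k$ is locally injective on this arc. It takes values in a tree, so it is injective on the arc. Thus $\gamma$ is not a deck transformation of $\pi_k$. The assertion follows because $\Gamma$ acts properly discontinuously.

Pass to a subsequence realizing the upper limit in the lemma, and put $L_k(w)=H_k'(x_k)(w-x_k)$. By Koebe's theorem, we may assume that $L_k\circ\pi_k$ converges to a univalent map $\pi_\infty$, with $\pi_\infty(0)=0$ and $\pi_\infty'(0)=\pi'(0)$. Let $\Omega=\pi_\infty(\mathbb D)$.

*The closure of $\pi_\infty(\Sigma)$ contains $\partial\Omega$.* A disk centered on $\partial\Omega$ meets $\partial\Omega$ in a set of positive harmonic measure. So the disk contains angular limits of $\pi_\infty$ at uncountably many points of the circle. Since $\Gamma$ has finite coarea, all but countably many points of the circle are non-tangential limits of $\Sigma$. Hence the disk meets $\pi_\infty(\Sigma)$.

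Now let $\theta_k:\mathbb D\to\mathbb C\setminus L_k(\operatorname{Crit}H_k)$ be extremal, with $\theta_k(0)=0$. Each point of $\pi_\infty(\Sigma)$ is a limit of values omitted by the $\theta_k$. So $(\theta_k)$ is normal, and a non-constant limit $\theta$ omits $\pi_\infty(\Sigma)$. The image of $\theta$ is open and connected, and therefore lies in $\Omega\setminus\pi_\infty(\Sigma)$. Then $\pi\circ\pi_\infty^{-1}\circ\theta$ omits $S$, which gives $|\theta'(0)|\le R(S,x)$. ∎

### 5.3 Proof of Proposition 5.3

**Configurations.** Let $D$ be a disk centered at $0$. A *configuration* consists of the following data.

- **(C1)** A Misiurewicz parameter $t$, whose critical orbit lands on a repelling cycle $O$. A disk $B$ centered at $0$, and inverse branches $b_i$ of $f_t^i$ defined near $\overline B$, with $f_t\circ b_{i+1}=b_i$, which tend uniformly to $O$.
- **(C2)** A finite set $S\subset B\setminus\{0\}$ of at least three points, whose orbits land on $O$ without meeting $0$.
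- **(C3)** An inverse branch $g$ of some $f_t^m$, defined near $\overline D$, with $g(\overline D)\subset B\setminus S$.

By Kœnigs' theorem, $\Lambda=\lim(b_i-b_i(0))/b_i'(0)$ exists and is univalent. The *cost* of the configuration is
$$\kappa=\frac{R\big(\Lambda(S),\Lambda(g(0))\big)}{|(\Lambda\circ g)'(0)|}.$$
Its *support* $K$ is the compact set formed by $O$, the forward orbit of $S\cup\{0\}$, and the sets $b_i(S\cup\{0\})$.

The objects $O$, $b_i$, $\Lambda$, $S$ and $g$ continue holomorphically to parameters $s$ near $t$, and $b_i^s\to b_i$ uniformly in $i$ as $s\to t$. We often omit the superscript $s$.

**Lemma 5.5.** *Let a configuration have cost less than $C_0$ and support in an open set $V$, and let $N\ge1$. Then there is a new configuration, with parameter $t^+$ arbitrarily close to $t$, such that:*

- (a) *its cost is less than $C_0$, and its support $K^+$ lies in $V$;*
- (b) *its branch $g^+$ is a lift of the continuation of $g$, and some intermediate lift $\tilde g\neq g$ satisfies $|\tilde g|<1/N$ on $\overline D$ and $|\tilde g(0)|<3C_0|\tilde g'(0)|$;*
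- (c) *there is $L$ such that, for each $z\in K^+$, there are $n\in[N,L]$ and a path $\gamma$ from $0$ to $f_{t^+}^{L-n}(z)$ with $\operatorname{diam}f_{t^+}^n(\gamma)<1/N$.*

*Proof.* **Step 1: folding.** During the construction we allow two kinds of points in $S$. *Free* points are as in (C2). *Precritical* points reach $0$ after $n\ge0$ steps. Both kinds continue holomorphically. We describe an operation attached to a free point $\sigma$.

Choose $l$ with $\beta=f_t^l(0)\in O$. Let $e^s$ be the local inverse of $f_s^{l-1}$ near $\beta$ with $e^t(\beta)=t$. Let $i\to\infty$ through the residue class for which $b_i\to\beta$.

The function $s-e^s(\beta(s))$ vanishes at $t$. It does not vanish identically, since there are only countably many postcritically finite parameters. By Hurwitz's theorem, the equation
$$s=e^s\circ b_i^s(\sigma(s))$$
has solutions $s\to t$. For such a solution put
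$$q=l+i,\qquad W=f_s^{-1}(e^s\circ b_i^s(B)),\qquad G=f_s^q:W\to B.$$
The map $G$ has degree two, $G(0)=\sigma(s)$, and $W$ shrinks to $0$ as $i\to\infty$. With $\epsilon_i=(e^s\circ b_i^s)'(0)$, the definition of $\Lambda$ gives
$$z^2/\epsilon_i=\Lambda(G(z))-\Lambda(\sigma)+o(1)\qquad\text{uniformly on }W.\tag{5.1}$$

The orbit of a point $z\in W$ has the following description:
$$f_s^j(z)=f_t^j(0)+o(1)\quad(j<l),\qquad f_s^j(z)=b_{q-j}^s(G(z))\quad(l\le j\le q).\tag{5.2}$$

*Folding at $\sigma$* replaces $t$ by $s$, the set $S$ by $G^{-1}(S)$, and $g$ by one of the two branches of $G^{-1}\circ g$. Conditions (C1) and (C3) persist. The point $0$ and the preimages of precritical points are precritical. The other new points are free. By (5.2), the support stays in $V$ when $i$ is large.

**Step 2: repeated folding.** Fix a disk $B_1\Subset B$ centered at $0$. Take it so small that the sets $b_i(B_1)$, $i\ge0$, and $f_t^i(B_1)$, $i\le N$, have diameter less than $1/(2N)$. All perturbations below are so small that these diameters stay below $1/N$.

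Apply Lemma 5.4 to $\Lambda(S)$ and $x=\Lambda(g(0))$, taking for $y_1$ a point of $\Lambda(S)$ nearest to $x$. Fix $k\ge2$ with
$$|H_k'(x_k)|\,R(\operatorname{Crit}H_k,x_k)<C_0\,|(\Lambda\circ g)'(0)|.\tag{5.3}$$

By (5.1), folding at $\sigma$ approximates pulling back by $w^2+\Lambda(\sigma)$, up to a linear change of coordinate. Also $\Lambda(z)=z(1+o(1))$ on $W$. We can therefore fold $k$ times, at the free points corresponding to $y_1,\dots,y_k$, choosing the branches corresponding to $x_1,\dots,x_k$. Denote the resulting maps by $G_j=f^{q_j}:W_j\to B$, with $W_j\Subset B_1$.

Let $S^*$ be the set of precritical points at the end. Take each index $i$ large enough. Then, up to an affine map, $S^*$ and the $1$-jet of $g$ at $0$ are as close as we wish to $\operatorname{Crit}H_k$ and to the lift at $x_k$ of the original $1$-jet of $\Lambda\circ g$. We record three further facts.

*The branch $\tilde g$.* Let $\tilde g$ be the branch obtained from the first folding. Its image lies in $W_1$. By (5.1),
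$$\left|\frac{\tilde g(0)}{\tilde g'(0)}\right|\longrightarrow\frac{2|x-y_1|}{|(\Lambda\circ g)'(0)|}\le2\kappa,$$
where $g$ is the original branch. This gives the inequalities in (b), which survive the later perturbations.

*The point $v$.* Choose $v\in W_1$ with $G_1(v)=0$. It is non-zero and precritical. Its forward orbit and the points $b_i(v)$ stay in a compact subset of $V$. We continue $v$ holomorphically through the later foldings. Since $k\ge2$, we may take $W_k$ as small as we wish compared with $|v|$.

*The set $E_k$.* Put $E_1=W_1$ and $E_{j+1}=G_{j+1}^{-1}(E_j)$. By induction, $E_j$ is open and connected, and contains $0$ and the current set $S$. Indeed, $E_j$ contains the critical value of $G_{j+1}$. Every point of $S^*$ reaches $0$ within $n^*=q_2+\dots+q_k$ steps. By (5.2) and the choice of $B_1$,
$$\operatorname{diam}f^j(E_k)<1/N\qquad(0\le j\le n^*+N).\tag{5.4}$$

**Step 3: changing the cycle.** Now let $t$ be the parameter reached in Step 2, and define $l$, $\beta$ and $e^s$ as in Step 1. Suppose that $v$ reaches $0$ at time $r$. Let $v(s,\alpha)$ be the solution near $v$ of $f_s^r(z)=\alpha$. Consider the system
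$$s=e^s\circ b_i^s(v(s,\alpha)),\qquad \alpha^2+s=e^s\circ b_i^s(\alpha).$$
As $i\to\infty$, it converges to the system
$$s=e^s(\beta(s)),\qquad\alpha^2+s=e^s(\beta(s)),$$
for which $(t,0)$ is an isolated solution. Isolated zeros of holomorphic maps $\mathbb C^2\to\mathbb C^2$ persist under perturbation. So there are solutions $(s,\alpha)\to(t,0)$.

Put $t^+=s$, and define $G:W\to B$ as before. Then (5.2) holds, $G(0)=v(s,\alpha)$ and $G(\alpha)=\alpha$. In particular, the critical orbit lands on $\alpha$.

Let $B^+=\mathbb D(|v|/2)$. For large $i$ we have $W\Subset B^+$, and the critical value of $G$ lies outside $\overline{B^+}$. So $G$ has an inverse branch near $\overline{B^+}$ that fixes $\alpha$ and contracts $B^+$ into itself. Hence $\alpha$ belongs to a repelling cycle $O^+$. The iterates of this branch, together with their intermediate images, define the branches $b_i^+$.

For each $\sigma\in S^*$ reaching $0$ at time $n$, take the nearby point that reaches $\alpha$ at time $n$. These $2^k-1$ points form $S^+$, and their orbits avoid $0$. Let $g^+$ be the continuation of the current branch $g$. We obtain a configuration satisfying (b). By (5.2), its support lies in $V$.

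The new function $\Lambda^+$ is univalent on $B^+$. The set $S^+$ and the point $g^+(0)$ lie in $W_k$, which is tiny compared with $B^+$. By Koebe's theorem, $\Lambda^+$ is almost linear on $W_k$. Inequality (5.3) and the upper semicontinuity of $R$ show that the new cost is less than $C_0$. This proves (a).

**Step 4: proof of (c).** Write $f=f_{t^+}$. Call an orbit segment $z,\dots,f^n(z)$ *tight* if some path $\gamma$ from $0$ to $z$ has $\operatorname{diam}f^j(\gamma)<1/N$ for all $j\le n+N$. The following segments are tight.

- The segment from $z\in G^{-1}(B_1)$ to $G(z)$. Indeed, $G^{-1}(B_1)$ is connected and contains $0$, and (5.2) controls its images.
- The segment from $0$ to $\alpha$, using the constant path.
- The segment from a point of $S^+$ to $\alpha$, by (5.4).

Each $z\in K^+$ lies on a two-sided orbit made of such segments. Their lengths are at most some $n_0$. Put $L=n_0+N$, and place $z$ at time $0$. Let $j$ be the last time not exceeding $L-N$ at which a segment starts. Then $j\ge0$, and $n=L-j$ satisfies (c). ∎

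**End of the proof.** Misiurewicz parameters are dense in $\partial M$. Start from any such parameter $t\ne-2$. Its postcritical set $P$ is finite, omits $0$, and has at least three points. The iterated preimages of $0$ are dense in $J$, so (C1) can be arranged.

Since $|f_t^{-1}(P)|=2|P|-1>|P|+1$, there is a point in $f_t^{-1}(P)\setminus(P\cup\{0\})$. Three of its iterated preimages in $B$ give (C2). For (C3), take $g=\mathrm{id}$ and $D$ small. Let $C_0$ exceed the cost of this configuration.

Apply Lemma 5.5 successively with $N=1,2,\dots$, obtaining parameters $t_N$, supports $K_N$ and integers $L_N$. Conditions (b) and (c) are open. So after step $N$ we can choose a closed disk $\Delta_N$ about $t_N$ and an open neighborhood $V_N$ of $K_N$ such that:

- the branch $g$ continues over $\Delta_N$, and (b) holds there;
- the conclusion of (c) holds for all parameters in $\Delta_N$ and all $z\in\overline{V_N}$;
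- the disks $\Delta_N$ are nested and shrink to a point, and the sets $V_N$ are nested.

The next step is performed inside $\Delta_N$, with $V=V_N$.

Let $c=\lim t_N$. It lies in $\partial M$, and it is as close to $t$ as we wish. At $c$ the successive branches are lifts of one another, so they define the sequence $(g_m)$. The branches $\tilde g$ give the set $\mathcal M$, with $C=3C_0$.

Finally, the postcritical set of $f_c$ lies in every $\overline{V_N}$. Let $(z_m)$ be a backward orbit in this set. Applying (c) to $z_{L_N}$ gives some $n\ge N$ for which the $n$-th pullback of $\mathbb D(z_0,1/N)$ along the orbit contains $0$. This holds for every $N$, so the orbit is not regular. ∎
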